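# Bound states that dive into the continuum do not return: threshold resonances and spontaneous pair creation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose an eigenvalue of a slowly varying Schrödinger or Dirac operator is absorbed by the continuous spectrum and later re-emerges. We prove that its survival probability vanishes in the adiabatic limit, with no assumption on the type of threshold singularity. This settles the resonant case left open by Cornean, Jensen, Knörr and Nenciu. We also prove Nenciu's pair creation conjecture without the non-resonance, single-eigenvalue and transversality assumptions of Pickl and Dürr, and we count the modes in which pairs are created.

## 1. Introduction

Let $U_\varepsilon(s,s')$ be the propagator of
$$i\varepsilon\,\partial_s\psi=H(s)\psi,\qquad 0\le s\le1 .$$
Suppose an eigenvalue of $H(s)$ reaches the edge of the continuous spectrum, disappears for a while, and comes back. One expects that, as $\varepsilon\to0$, the particle escapes and the returning level is empty. For the Dirac operator this is the mechanism behind Nenciu's conjecture on spontaneous pair creation [N1]. The difficulty is that the spectral gap and the dispersive estimates both degenerate at the crossing.

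**Previous results.**

- Nenciu [N2] proved pair creation when the coupling jumps over its critical value. Cornean, Jensen and Nenciu [CJN] used a similar device in a transport model. Prodan [Pr] allowed smooth switching, but sent the switch-off rate to zero before the switch-on rate.
- Pickl and Dürr [PD] treated the true adiabatic limit for Dirac operators $H_0+\mu(s)A(x)$, with $A\ge0$ scalar and compactly supported. They assume that the critical operator has a threshold eigenvalue and *no resonance*, and that $\mu'>0$ at the crossing. They also assume, for simplicity, that there is at most one eigenvalue up to that time.
- Cornean, Jensen, Knörr and Nenciu [CJKN] proved vanishing survival for a quantum dot coupled to $-\Delta$ on $\mathbb R^3$, again with a threshold eigenvalue. Their Remark 1.5 ends: "The case in which the bound state becomes a resonance at the threshold […] is still open." Yet this is how the ground state of a three-dimensional potential well disappears.
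- Fedotov [F] and Sergeev and Fedotov [SF] obtained detailed asymptotics for a particular one-dimensional model whose eigenvalues disappear one after another.

**What is new.** Theorem 1 covers Schrödinger operators in every dimension, quantum dot models, and the three-dimensional Dirac operator. It allows resonances, degenerate or non-transversal crossings, and any number of other bound states. Corollary 2 solves the problem of [CJKN]. Theorem 3 and Corollary 4 give pair creation with its multiplicity.

**Method.** Gang and Grech [GG] proved an adiabatic theorem for the Gross–Pitaevskii equation as follows. They freeze the Hamiltonian on short intervals independent of $\varepsilon$, and absorb the error using the integrable local decay of the frozen flow. We use their idea away from the crossings (Lemma 7).

Near a crossing we do no spectral analysis. We show instead that, during a microscopic time $T$, a localized potential can disturb only the part of a wave lying in $|x|\lesssim\sqrt T$ (Lemma 6). For a slowly varying wave in $\mathbb R^3$, this replaces the factor $T$ in Cook's estimate by $T^{3/4}$, which is exactly the gain needed. The argument resembles the capacity proofs of removable singularity theorems.

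## 2. Results

We consider two settings.

**(S)** $\mathcal H=L^2(\mathbb R^d)\oplus\mathbb C^n$ with $d\ge1$, $n\ge0$; $H_0=-\Delta\oplus0$; $\Sigma=[0,\infty)$.

**(D)** $\mathcal H=L^2(\mathbb R^3;\mathbb C^4)$, $d=3$; $H_0=D=-i\alpha\cdot\nabla+\beta$; $\Sigma=\mathbb R\setminus(-1,1)$.

Fix $\sigma\ge d+10$. Let $w$ act as $\langle x\rangle^{-\sigma}$ on $L^2$ and as the identity on $\mathbb C^n$. Throughout,
$$H(s)=H_0+V(s),\qquad V(s)=wB(s)w,$$
where $B(s)$ is bounded, self-adjoint and $C^1$ in norm. The essential spectrum of $H(s)$ is $\Sigma$.

Call a time $s$ **regular** if the spectral projection $P(s)$ of $H(s)$ onto $\mathbb R\setminus\Sigma$ has finite rank and, with $Q(s)=1-P(s)$,
$$\int_0^\infty\|w\,e^{-itH(s)}Q(s)\,w\|\,dt<\infty. \tag{1}$$
Let $Z$ be the set of times that are not regular.

For ordinary potentials and $\sigma$ large, the following known results show that $s$ is regular unless a threshold is an eigenvalue or a resonance.

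- **Schrödinger** ([JK], [M]; see also [S]). Let $n=0$ and let $V(s)$ be a bounded function decaying faster than any power. If $0$ is neither an eigenvalue nor a resonance, there are finitely many eigenvalues, all negative. The integrand in (1) is $O(t^{-3/2})$ for $d\neq2$ and $O(t^{-1}\log^{-2}t)$ for $d=2$.
- **Dirac** ([Bo], with [BG] for the absence of embedded eigenvalues). Let $V(s)$ be a Hermitian matrix of Schwartz functions. If $\pm1$ are neither eigenvalues nor resonances, there are finitely many eigenvalues, all in $(-1,1)$. The integrand in (1) is $O(t^{-3/2})$.

Put $\kappa=d/2$ for $d\ge2$ and $\kappa=3/2$ for $d=1$. Call a set of times **thin** if its Hausdorff measure of dimension $\kappa/2$ is zero. Every countable set is thin, and for $d\ge5$ every set is thin.

Let $\chi_R$ be the projection onto $L^2(|x|\le R)\oplus\mathbb C^n$.

**Theorem 1.** *Let $a\in(0,1]$ be regular and let $Z\cap[0,a]$ be thin. For $\psi\in\mathcal H$ put $r_\varepsilon=Q(a)U_\varepsilon(a,0)\psi$. Then for every $M>0$,*
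$$\lim_{\varepsilon\to0}\ \sup_{a\le s\le1}\Big(\big\|\chi_{M/\sqrt\varepsilon}\,U_\varepsilon(s,a)r_\varepsilon\big\|+\big\|U_\varepsilon(s,a)r_\varepsilon-e^{-i(s-a)H_0/\varepsilon}r_\varepsilon\big\|\Big)=0 .$$

So whatever lies in the continuum at time $a$ moves freely afterwards and is never recaptured. No spectral assumption is made on $(a,1]$.

**Corollary 2.** *In each of the following cases $U_\varepsilon(1,0)\to0$ weakly, so every survival probability tends to zero.*

*(a) The hypotheses of Theorem 1 hold and $H(a)$ has no eigenvalues.*

*(b) $H(s)=-\Delta-\lambda(s)\Phi$ on $\mathbb R^3$, with $\Phi$ real, bounded and rapidly decaying. The function $\lambda$ is strictly monotone on $[0,a]$, and $H(a)$ has no eigenvalue and no zero resonance.*

*(c) (The resonant case of [CJKN].) On $L^2(\mathbb R^3)\oplus\mathbb C$,*
$$H(s)=\begin{pmatrix}-\Delta&\tau|\varphi\rangle\\ \tau\langle\varphi|&E(s)\end{pmatrix}.$$
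*Here $\langle x\rangle^j\varphi\in L^2$ for all $j$, and $\hat\varphi(0)\ne0$. The function $E$ is strictly increasing on some $[0,s_*]$ with $E(0)<0<E(s_*)$, and $\tau>0$ is sufficiently small.*

For pair creation, take case (D) with $V(0)=V(1)=0$. Let $P_\pm$ be the positive and negative spectral projections of $D$. Let $\mathrm{sf}[0,a]$ be the spectral flow, that is, the net number of eigenvalues crossing $0$ upwards during $[0,a]$. For regular $a$, set
$$N=-\mathrm{sf}[0,a]-\operatorname{rank}1_{(-1,0)}(H(a)).$$
This is the net number of eigenvalues that have entered the lower continuum by time $a$. Define the singular values of an operator $T$ by
$$\mathfrak s_j(T)=\sup_{\dim\mathcal V=j}\ \inf_{v\in\mathcal V,\ \|v\|=1}\|Tv\| .$$

**Theorem 3.** *Let $a$ be regular and let $Z\cap[0,a]$ be thin. Then, for both signs,*
$$\lim_{\varepsilon\to0}\mathfrak s_j\big(P_\mp U_\varepsilon(1,0)P_\pm\big)=1\qquad(1\le j\le N).$$

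**Corollary 4.** *Let $H(s)=D-\lambda(s)\Phi$, where $\Phi\ge0$ is a Hermitian matrix of Schwartz functions. Let $\lambda(0)=\lambda(1)=0$, with $\lambda$ nondecreasing on $[0,a]$ and nonincreasing on $[a,1]$. Call a coupling critical if it produces a threshold eigenvalue or resonance. Assume that $\lambda(a)$ is not critical, and that $\lambda$ takes each critical value at most once on $[0,a]$.*

*Then $N$ is the number of eigenvalues, with multiplicity, that have reached $-1$ by time $a$, and*
$$\lim_{\varepsilon\to0}\mathfrak s_j\big(P_\mp U_\varepsilon(1,0)P_\pm\big)=\begin{cases}1,&j\le N,\\0,&j>N.\end{cases}$$

The case $j=1$ is Nenciu's dichotomy between overcritical and undercritical fields. Replacing $H$ by $-H$ gives the same results for eigenvalues entering the upper continuum.

Some hypothesis at the time $a$ is necessary. An eigenvalue that persists inside the continuum can survive with probability one [CJKN]. For one that only touches the threshold, a positive survival probability is predicted [SP]. We do not claim that thinness is necessary, and we give no rate of convergence.

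## 3. Reference waves and a cutoff estimate

We use the microscopic time $t=s/\varepsilon$. A *solution* means a solution of $i\dot u=H(\varepsilon t)u$ with $\|u\|\le1$. Constants never depend on $\varepsilon$.

Define a reference operator $K$ on the $L^2$ summand:

- $K=D$ in case (D);
- $K=-\Delta$ in case (S) with $d\ge3$;
- $K=-\Delta+1_{\{|x|<1\}}\Pi_{\rm rad}$ for $d=1,2$, where $\Pi_{\rm rad}$ projects onto functions of $|x|$.

The extra term removes the zero resonance of $-\Delta$. Extend both $K$ and $G(t)=e^{-itK}$ by zero on $\mathbb C^n$. Then $H(s)-K=w\tilde B(s)w$ with $\tilde B$ uniformly bounded. A *reference wave* is a function $g(t)=G(t)f$ with $f\in\operatorname{Dom}K$.

For $R\ge1$ let $\rho_R=\langle x/R\rangle^{-\sigma}$, and define
$$\Gamma_Rf=(\rho_Rf,\ \rho_R\,x\!\cdot\!\nabla f)\quad\text{in (S)},$$
$$\Gamma_Rf=(\rho_Rf,\ \rho_RD^{-1}f,\ \rho_R\,x\!\cdot\!\nabla D^{-1}f)\quad\text{in (D)}.$$
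Finally, set
$$m(R,t)=\Big(\frac R{\sqrt{|t|}}\Big)^{\kappa}\quad(d\ne2),\qquad m(R,t)=\frac R{\sqrt{|t|}}\,\frac{\log 2R}{\log|t|}\quad(d=2).$$

**Lemma 5.** *For $|t|\ge2$ and $1\le R,R'\le M\sqrt{|t|}$,*
$$\|\Gamma_RG(t)\Gamma_{R'}^*\|\le C_M\,m(R,t)\,m(R',t).$$

This is a computation with explicit kernels, given in Section 8. It implies $\|wG(t)w\|\in L^1(\mathbb R)$. The usual $TT^*$ argument and Young's inequality then give the Kato smoothing estimates
$$\int\|wG(t)f\|^2dt\le C\|f\|^2,\qquad\Big\|\int G(t)wF(t)\,dt\Big\|\le C\|F\|_{L^2_t}. \tag{2}$$

The next lemma requires no spectral information on $H(s)$.

**Lemma 6.** *Let $g$ be a reference wave, $R\ge1$ and $0\le t_2-t_1\le R^2$. Then*
$$\|U_\varepsilon(\varepsilon t_2,\varepsilon t_1)g(t_1)-g(t_2)\|\le C\sup_{t_1\le t\le t_2}\|\Gamma_Rg(t)\| .$$
*The constant depends on $V$ only through $\sup_s\|B(s)\|$.*

*Proof.* Let $\theta(x)=\theta_0(|x|/R)$, where $\theta_0$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. In case (S) put $\Theta=\theta$. In case (D) put
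$$\Theta=\tfrac12(\theta+D\theta D^{-1})=\theta-\tfrac i2(\alpha\cdot\nabla\theta)D^{-1}.$$
In both cases $\Theta$ preserves $\operatorname{Dom}K$, the function $\Theta g$ is supported in $|x|\ge R$, and
$$\|(1-\Theta)g\|+\|\rho_R\Theta g\|\le C\|\Gamma_Rg\|. \tag{3}$$

In case (S), $\theta$ vanishes on the unit ball, so $H_0\Theta-\Theta K=[-\Delta,\theta]$. In case (D), $D^2=1-\Delta$ gives $D\Theta-\Theta D=\frac12[-\Delta,\theta]D^{-1}$. The commutator is
$$[\Delta,\theta]=(\Delta\theta)+\frac{2\theta_0'(|x|/R)}{R|x|}\,x\cdot\nabla .$$
Its coefficients are $O(R^{-2})$ and are supported in $R\le|x|\le2R$. Moreover, $w\le CR^{-\sigma}\rho_R$ on $|x|\ge R$, which controls $V\Theta g$. Hence
$$\|(H(s)\Theta-\Theta K)g\|\le CR^{-2}\|\Gamma_Rg\| .$$
Apply Duhamel's formula to $\Theta g$ on $[t_1,t_2]$, and remove $\Theta$ at both ends using (3). ∎

## 4. Freezing the Hamiltonian near a regular time

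The following is a linear form of the argument in [GG, Sections 6–7].

**Lemma 7.** *Let $s_0$ be regular. There is a relatively open interval $I\ni s_0$ on which $P(s_0)$ extends to a $C^1$ family of spectral projections $P(s)$ of $H(s)$, with*
$$\|w^{-1}P(s)\|+\|w^{-1}P'(s)\|\le C. \tag{4}$$
*There are also a function $k\in L^1\cap L^\infty$ and a finite positive measure $\nu$ on $[0,\infty)$, both independent of $\varepsilon$, with the following property.*

*Given a solution $u$ and $t_0\in I/\varepsilon$, put*
$$v(t)=(1-P(\varepsilon t))u(t),\qquad h(t)=1_{\{t\ge t_0\}}\big(\|wG(t-t_0)u(t_0)\|+k(t-t_0)\big).$$
*Then for $t\ge t_0$ in $I/\varepsilon$,*
$$\|wv(t)\|\le(\nu*h)(t)+C\varepsilon. \tag{5}$$
*In particular, $\|h\|_{L^2}\le C$ and $\|wv\|_{L^2(I/\varepsilon)}\le C$.*

*Proof.* Surround the eigenvalues of $H_*=H(s_0)$ in $\mathbb R\setminus\Sigma$ by small discs that avoid $\Sigma$. For $s$ near $s_0$, the associated Riesz projection is
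$$P(s)=\frac1{2\pi i}\oint(H_0-z)^{-1}wB(s)w\,(H(s)-z)^{-1}dz .$$
Off $\Sigma$, the free resolvent kernel is integrable against an exponential weight. So $w^{-1}(H_0-z)^{-1}w$ is bounded, and (4) follows.

Write $Q_*=1-P(s_0)$ and $k(t)=1_{\{t\ge0\}}\|we^{-itH_*}Q_*w\|$. By (1), $k$ is integrable. Using (4) and its adjoint, shrink $I$ so that on $I$
$$\|w(P(s)-P(s_0))w^{-1}\|\le\tfrac12,\qquad\|B(s)-B(s_0)\|\le\delta,\qquad 2\delta\|k\|_{L^1}\le\tfrac12 .$$
Since $v=Q_*v+(P(s_0)-P(\varepsilon t))v$, we have $\|wv\|\le2\|wQ_*v\|$.

The equation for $v$ is
$$\dot v=-iH(\varepsilon t)v-\varepsilon P'(\varepsilon t)u. \tag{6}$$
Apply $Q_*$ and use Duhamel's formula with the frozen operator $H_*$. This gives
$$\|wv(t)\|\le2h_*(t)+2\delta\int_{t_0}^tk(t-t')\|wv(t')\|\,dt'+C\varepsilon, \tag{7}$$
where $h_*(t)=\|we^{-i(t-t_0)H_*}Q_*v(t_0)\|$.

By (4), $v(t_0)=G(0)u(t_0)+wf$ with $\|f\|\le C$. Duhamel's formula also gives
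$$e^{-itH_*}Q_*G(0)=Q_*G(t)-i\int_0^te^{-i(t-t')H_*}Q_*(H_*-K)G(t')\,dt'. \tag{8}$$
As $wQ_*w^{-1}$ is bounded, we obtain $h_*\le C(h+k*h)$. Iterating (7) yields (5) with
$$\nu=C(\delta_0+k)*\sum_{j\ge0}(2\delta k)^{*j},$$
where $\delta_0$ is the unit mass at $0$. The last assertions follow from (2), Young's inequality and $|I/\varepsilon|\le1/\varepsilon$. ∎

**Lemma 8.** *Let $I$ be as in Lemma 7 and let $[t_1,t_2]\subset I/\varepsilon$. For every solution $u$ and reference wave $g$,*
$$\big|\langle g(t_2),u(t_2)\rangle-\langle g(t_1),u(t_1)\rangle\big|\le C_I\,\varepsilon^{-1/2}\sup_{t_1\le t\le t_2}\|wg(t)\| .$$

*Proof.* By (4), $|\langle g,Pu\rangle|\le C\|wg\|$ at both ends. By (6),
$$\Big|\frac d{dt}\langle g,v\rangle\Big|=\big|\langle g,\,i(H-K)v+\varepsilon P'u\rangle\big|\le C\|wg\|\,(\|wv\|+\varepsilon).$$
Integrate, using the Cauchy–Schwarz inequality and $\|wv\|_{L^2}\le C$. ∎

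## 5. Proof of Theorem 1

By density, assume $\psi\in C_c^\infty\oplus\mathbb C^n$ and $\|\psi\|\le1$. Write
$$u(t)=U_\varepsilon(\varepsilon t,0)\psi,\qquad L=\varepsilon^{-1/2},\qquad m_\varepsilon(R)=m(R,1/\varepsilon).$$
The definition of $m$ gives
$$m_\varepsilon(1)=o(\varepsilon^{1/2}),\qquad m_\varepsilon\big(\sqrt{\delta/\varepsilon}\big)\le C\delta^{\kappa/2}\quad(\varepsilon\le\delta\le1). \tag{9}$$

We first show that the state at time $b$, continued by the reference dynamics, leaves the ball of radius $L$.

**Proposition 9.** *Let $0<b<c\le1$, with $Z\cap[0,b]$ thin. For $R=1$ and for $R=L$,*
$$\sup_{c/\varepsilon\le t\le1/\varepsilon}\|\Gamma_RG(t-b/\varepsilon)u(b/\varepsilon)\|=o\big(m_\varepsilon(R)\big).$$

*Proof.* Fix $t$ in this range and $f\in C_c^\infty$ with $\|f\|\le1$. Put
$$g(t')=G(t'-t)\Gamma_R^*f,\qquad\Lambda(t')=\langle g(t'),u(t')\rangle .$$
By duality it suffices to bound $\Lambda(b/\varepsilon)$ uniformly in $t$ and $f$.

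For $0\le t'\le b/\varepsilon$ we have $(c-b)/\varepsilon\le t-t'\le1/\varepsilon$. Lemma 5 therefore gives
$$\|\Gamma_{R'}g(t')\|\le C\,m_\varepsilon(R')\,m_\varepsilon(R)\qquad(1\le R'\le L). \tag{10}$$
In particular, $|\Lambda(0)|\le Cm_\varepsilon(1)m_\varepsilon(R)\|w^{-1}\psi\|$.

Let $\eta>0$. Cover $Z\cap[0,b]$ by open intervals $O_i$ with $\sum|O_i|^{\kappa/2}<\eta$. Cover each regular point by its interval from Lemma 7. By compactness, $[0,b]$ has a finite partition into closed intervals, each lying in a member of this cover, with no member used twice. The partition does not depend on $\varepsilon$.

Consider a piece of length $\delta$ lying in some $O_i$. For small $\varepsilon$, apply Lemma 6 with radius $\sqrt{\delta/\varepsilon}$. By (9) and (10), $\Lambda$ changes across this piece by at most $C\delta^{\kappa/2}m_\varepsilon(R)$. Here $C$ is independent of the partition.

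Across any other piece, Lemma 8 and (10) bound the change by $C_I\varepsilon^{-1/2}m_\varepsilon(1)m_\varepsilon(R)$. Summing,
$$|\Lambda(b/\varepsilon)|\le\big(C\eta+C_\eta\,\varepsilon^{-1/2}m_\varepsilon(1)\big)\,m_\varepsilon(R).$$
Let $\varepsilon\to0$, using (9), and then let $\eta\to0$. ∎

Now apply Lemma 7 at $s_0=a$. Choose $0<a_0<a_1<a_2<a$ in $I$, and put $t_j=a_j/\varepsilon$ and $t_*=a/\varepsilon$. Then $r_\varepsilon=v(t_*)$.

**Step 1: the radiation is locally small.** Use Proposition 9 with $R=1$, $b=a_0$ and $c=a_1$. Together with $k\in L^2$, it shows that $\|h\|_{L^2(t_1,t_*)}\to0$. Splitting $\nu$ at $t_2-t_1$ in (5) gives
$$\|wv\|_{L^2(t_2,t_*)}\le\|\nu\|\,\|h\|_{L^2(t_1,t_*)}+\nu\big((t_2-t_1,\infty)\big)\|h\|_{L^2}+C\varepsilon^{1/2}\longrightarrow0 . \tag{11}$$

**Step 2: it is close to a reference wave.** Put $g(t)=G(t-t_2)v(t_2)$. By (6),
$$G(0)v(t_*)-g(t_*)=-\int_{t_2}^{t_*}G(t_*-t)\,w\big(i\tilde Bwv+\varepsilon w^{-1}P'u\big)dt .$$
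This tends to zero by (2), (4) and (11).

The $\mathbb C^n$ component of $v$ has a uniformly bounded derivative by (6), and its $L^2(t_2,t_*)$ norm tends to zero by (11). So its value at $t_*$ tends to zero. Hence $\|r_\varepsilon-g(t_*)\|\to0$.

**Step 3: the later potential does not affect it.** By (4), $v(t_2)=u(t_2)-wf$ with $\|f\|\le C$. Apply Proposition 9 with $R=L$, $b=a_2$, $c=a$ to the first term, and Lemma 5 to the second. We get
$$\sup_{t_*\le t\le1/\varepsilon}\|\Gamma_Lg(t)\|\le o(1)+Cm_\varepsilon(L)m_\varepsilon(1)\longrightarrow0 . \tag{12}$$
Lemma 6 with $R=L$ now gives
$$U_\varepsilon(s,a)r_\varepsilon=g(s/\varepsilon)+o(1),$$
uniformly in $s\in[a,1]$. The same lemma with $V=0$ gives the same formula for $e^{-i(s-a)H_0/\varepsilon}r_\varepsilon$. Finally, $\|\chi_{ML}g\|\le C_M\|\Gamma_Lg\|$, so (12) completes the proof. ∎

## 6. Proof of Corollary 2

**(a)** Here $Q(a)=1$, so this is immediate from Theorem 1.

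**(b)** Zero is an eigenvalue or a resonance only if $1/\lambda(s)$ is an eigenvalue of $(-\Delta)^{-1}\Phi$, which is compact on a weighted $L^2$ space [JK]. Thus $Z\cap[0,a]$ is finite, and (a) applies.

**(c)** Let $\mathcal A$ be the algebra of Fourier transforms of $L^1(\mathbb R)$ functions. By Lemma 5,
$$f(\xi)=\langle\varphi,(-\Delta-\xi-i0)^{-1}\varphi\rangle=i\int_0^\infty e^{i\xi t}\langle\varphi,G(t)\varphi\rangle\,dt$$
belongs to $\mathcal A$. Its imaginary part vanishes for $\xi\le0$. Since $\hat\varphi(0)\ne0$, it is positive on some interval $(0,\xi_0]$.

Let $e=0\oplus1$. The Schur complement formula gives
$$\langle e,(H-\xi-i0)^{-1}e\rangle=\frac1{F(\xi)},\qquad F(\xi)=E-\xi-\tau^2f(\xi).$$
Put $E_c=\tau^2f(0)>0$. Assume $\tau^2\|f\|_\infty<\min(\xi_0/2,E(s_*))$, and choose $a\le s_*$ with $E_c<E(a)<\xi_0/2$.

Let $E\le E(a)$ with $E\ne E_c$. Then $F$ has no zero on $[0,\infty)$: we have $F(0)\neq0$, $\operatorname{Im}F<0$ on $(0,\xi_0]$, and $\operatorname{Re}F<0$ beyond $\xi_0$. The negative eigenvalues of $H$ are the zeros of $F$ on $(-\infty,0)$, where $F$ decreases strictly. So there is at most one, and none if $E>E_c$. It remains to prove (1) for these $E$.

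The function $F(\xi)/(\xi+i)$ lies in $\mathbb C\oplus\mathcal A$ and has no zero on $[0,\infty]$. By the local form of Wiener's lemma, $1/F$ agrees on $[0,\infty)$ with an element of $\mathcal A$. Hence the spectral density $\tau^2\operatorname{Im}f/(\pi|F|^2)$ of $Qe$ belongs to $\mathcal A$. With $T(t)=e^{-itH}Q$, this says that $\langle e,T(t)e\rangle\in L^1(\mathbb R)$.

The derivations of (4) and (8) did not use (1). In the present model, $(H-K)G(t')=\tau|e\rangle\langle\varphi|G(t')$. So (8) shows, for $X=\langle e|$ and for $X=w$, that
$$\|XT(t)e\|\in L^1(\mathbb R)\ \Longrightarrow\ \|XT(t)w\|\in L^1(\mathbb R).$$
Apply this with $X=\langle e|$, take adjoints, and apply it again with $X=w$. This proves (1). Thus $Z\cap[0,a]$ has at most one point, and (a) applies. ∎

## 7. Pair creation

We need the standard adiabatic theorem with a gap (compare [K], [N1]). We include the usual commutator proof.

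**Lemma 10.** *Suppose the real number $\mu$ lies in the resolvent set of $H(s)$ for all $s$ between $b$ and $c$. Put $\Pi(s)=1_{(\mu,\infty)}(H(s))$. There are unitaries $\tilde U=U_\varepsilon(c,b)+o(1)$ such that $\tilde U\,\Pi(b)\,\tilde U^*=\Pi(c)$.*

*Proof.* Let $R_y=(H(s)-\mu-iy)^{-1}$. Then $\Pi=\frac12+\frac1{2\pi}\,\mathrm{p.v.}\!\int R_y\,dy$ strongly, and the resolvent identity shows that $\Pi$ is $C^1$ in norm.

The operator $\mathcal T(Y)=\frac1{2\pi}\int R_yYR_y\,dy$ satisfies $[H,\mathcal T(Y)]=[Y,\Pi]$. Also $[[\Pi',\Pi],\Pi]=\Pi'$. Choose a $C^1$ function $Y$ uniformly within $\eta$ of $[\Pi',\Pi]$. Then
$$\frac d{ds}\,U_\varepsilon^*\big(\Pi+i\varepsilon\mathcal T(Y)\big)U_\varepsilon=O(\eta)+O_\eta(\varepsilon).$$
Hence $U_\varepsilon(c,b)\Pi(b)U_\varepsilon(b,c)=\Pi(c)+o(1)$. Two orthogonal projections at distance $o(1)$ are conjugate by a unitary of the form $1+o(1)$. ∎

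**Proof of Theorem 3.** Choose a partition $0=s_0<\dots<s_l=a$ and levels $\mu_j\in(-1,1)$ such that $\mu_j$ is in the resolvent set on $[s_{j-1},s_j]$. Choose $\mu_{l+1}=\mu_*\in(-1,0)$ below all eigenvalues of $H(a)$ in $(-1,1)$. Define
$$\Pi=1_{(\mu_*,\infty)}(H(a)),\qquad F_j=\big(1_{(\mu_j,\infty)}-1_{(\mu_{j+1},\infty)}\big)(H(s_j)).$$
Each $F_j$ has finite rank.

Let $n(s,\mu)=\operatorname{Tr}\,(1_{[0,\infty)}-1_{[\mu,\infty)})(H(s))$. By the definition of spectral flow [Ph],
$$\mathrm{sf}[0,a]=\sum_{j=1}^l\big(n(s_j,\mu_j)-n(s_{j-1},\mu_j)\big).$$
We have $\operatorname{Tr}F_j=n(s_j,\mu_{j+1})-n(s_j,\mu_j)$ and $n(0,\mu_1)=0$. Summing gives $\sum_j\operatorname{Tr}F_j=N$.

Compose the unitaries of Lemma 10 to obtain $\tilde U(a,s_j)=U_\varepsilon(a,s_j)+o(1)$. The projection $A=\tilde U(a,0)P_+\tilde U(a,0)^*$ then satisfies
$$A=\Pi+X,\qquad X=\sum_j\tilde U(a,s_j)F_j\tilde U(a,s_j)^*,\qquad\operatorname{Tr}X=N .$$
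Run the same construction backwards from $s=1$ to $s=a$. It gives a projection
$$A'=U_\varepsilon(a,1)P_+U_\varepsilon(1,a)+o(1),\qquad A'=\Pi+X',$$
where $X'$ is built from finite-rank operators $F_i'$ at times $s_i'\ge a$. The loop $s\mapsto H(s)$ is contracted by $H_0+\vartheta V(s)$, $0\le\vartheta\le1$. By homotopy invariance [Ph] its spectral flow is zero, so $\operatorname{Tr}X'=N$ as well.

We claim that
$$\|X'Q(a)X\|\to0. \tag{13}$$
It suffices to treat each product $F_i'\,U_\varepsilon(s_i',a)\,Q(a)\,U_\varepsilon(a,s_j)\,F_j$. If $s_j=a$, then $Q(a)F_j=0$. If $s_j<a$, apply Theorem 1 on $[s_j,1]$, after rescaling time, to a basis of $\operatorname{Ran}F_j$. Since $F_i'$ has finite rank, the product tends to zero.

For two orthogonal projections whose difference has finite rank, [ASS] gives
$$\operatorname{Tr}(A-\Pi)=\dim(\operatorname{Ran}A\cap\ker\Pi)-\dim(\ker A\cap\operatorname{Ran}\Pi).$$
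So $\mathcal V=\operatorname{Ran}A\cap\ker\Pi$ has dimension at least $N$. Every $v\in\mathcal V$ satisfies $Xv=v$ and $Q(a)v=v$. Therefore
$$A'v=X'v=X'Q(a)Xv .$$
By (13), $\mathfrak s_j((1-A')A)\to1$ for $j\le N$. Up to unitary factors and an $o(1)$ error, $(1-A')A$ is $P_-U_\varepsilon(1,0)P_+$.

For the other sign, exchange $A$ and $A'$ and use the adjoint of (13). ∎

**Proof of Corollary 4.** A coupling $\lambda$ is critical only if $1/\lambda$ is an eigenvalue of one of the operators $(D\pm1)(-\Delta)^{-1}\Phi$. These are compact on a weighted $L^2$ space. So $Z\cap[0,a]$ is finite, and Theorem 3 applies.

For $j>N$ we choose the levels more carefully. Since $(D-\mu_*)^{-1}\Phi$ is compact, $\mu_*$ is an eigenvalue of $D-\lambda\Phi$ for only finitely many couplings $\lambda_i\in[0,\lambda(a)]$. None of them is an endpoint. Take $\eta$ small and then $\delta$ small, and use the level

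- $\mu_*-\eta$ while the coupling is in $[\lambda_i-\delta,\lambda_i]$;
- $\mu_*+\eta$ while it is in $[\lambda_i,\lambda_i+\delta]$;
- $\mu_*$ elsewhere.

Eigenvalues are nonincreasing in $\lambda$ because $\Phi\ge0$. So the operators $F_j$ at the couplings $\lambda_i\pm\delta$ vanish. At $\lambda_i$, the operator $F_j$ is the eigenprojection for $\mu_*$. Hence
$$N=\sum_i\dim\ker(D-\lambda_i\Phi-\mu_*)$$
for every $\mu_*$ close to $-1$. This is the stated description of $N$.

It also follows that $X\ge0$, and likewise $X'\ge0$. Thus $X=A-\Pi$ is a projection of rank $N$, and $A'\ge\Pi$. Consequently $(1-A')A=(1-A')X$ has rank at most $N$. The same holds with $A$ and $A'$ exchanged. ∎

## 8. Proof of Lemma 5

By taking adjoints, assume $t\ge2$. Put
$$W=\langle x/\sqrt t\rangle\langle y/\sqrt t\rangle,\qquad\omega(x)=\frac{\ell(|x|)}{\ell(\sqrt t)},\qquad\ell(r)=\begin{cases}1+r,&d=1,\\ \log(2+r),&d=2,\\ 1,&d\ge3.\end{cases}$$
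Since $\langle x/\sqrt t\rangle\le C_M\langle x/R\rangle$ and $\sigma\ge d+10$,
$$t^{-d/4}\,\big\|\rho_R\,\omega\,\langle x/\sqrt t\rangle^9\big\|_{L^2}\le C_M\,m(R,t). \tag{14}$$
In case (S) we prove the kernel bound
$$\big|(x\cdot\nabla_x)^i(y\cdot\nabla_y)^{i'}G(t;x,y)\big|\le Ct^{-d/2}\,\omega(x)\,\omega(y)\,W^9,\qquad i,i'\in\{0,1\}. \tag{15}$$
Together with (14), this bounds the Hilbert–Schmidt norm of $\Gamma_RG(t)\Gamma_{R'}^*$ as required.

### Case (S), $d\ge3$

The kernel is $c\,t^{-d/2}e^{i|x-y|^2/4t}$. Each derivative in (15) costs at most $CW^2$.

### Case (S), $d=1,2$

On the orthogonal complement of the radial functions, the kernel is
$$c\,t^{-d/2}e^{i(|x|^2+|y|^2)/4t}\Big(e^{-ix\cdot y/2t}-\operatorname*{avg}_{|y'|=|y|}e^{-ix\cdot y'/2t}\Big).$$
The bracket and its derivatives in (15) are $O(W|x||y|/t)$. Also $|x|/\sqrt t\le C\omega(x)\langle x/\sqrt t\rangle$. So this part satisfies (15).

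For the radial part, set $(J,Y,\gamma)=(\cos,\sin,1)$ if $d=1$. If $d=2$, set $(J,Y,\gamma)=(J_0,\frac\pi2Y_0,\frac\pi2)$, with the usual Bessel functions. The regular radial solution of $K\psi_k=k^2\psi_k$ is
$$\psi_k(r)=\begin{cases}J(r\sqrt{k^2-1}),&r\le1,\\ c_1J(kr)+c_2Y(kr),&r\ge1.\end{cases}$$
The Wronskian of $J$ and $Y$ at $z$ is $z^{1-d}$, so matching at $r=1$ gives
$$c_1=k^{d-2}\big(k\psi_k(1)Y'(k)-\psi_k'(1)Y(k)\big),$$
$$c_2=k^{d-2}\big(\psi_k'(1)J(k)-k\psi_k(1)J'(k)\big).$$
Put $\mathcal N=(c_1^2+\gamma^2c_2^2)^{1/2}>0$ and $e_k=\psi_k/\mathcal N$. By the Sturm–Liouville expansion, the radial kernel is a constant multiple of
$$\int_0^\infty e^{-itk^2}\,k^d\,e_k(|x|)\,e_k(|y|)\,\frac{dk}k. \tag{16}$$

We claim that, for $i\in\{0,1\}$ and $j\ge0$,
$$\begin{gathered}\mathcal N\asymp\ell(1/k),\qquad|(k\partial_k)^j\mathcal N|\le C_j(1+k)^j\mathcal N,\\ |(k\partial_k)^j(r\partial_r)^i\psi_k(r)|\le C_j\,\ell(r)(1+k+kr)^{i+j}.\end{gathered} \tag{17}$$
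The last bound is immediate for $r\le1$. The remaining assertions are checked in three ranges.

- **$k\ge2$.** All derivatives of $J$ and $Y$ are $O(z^{(1-d)/2})$ for $z\ge1$, and $\sqrt{k^2-1}=k+O(1/k)$. Hence $c_1=1+O(1/k)$ and $c_2=O(1/k)$, and all their $k$-derivatives are bounded. This gives (17).
- **$k\le2$, $d=1$.** The functions $c_1$ and $kc_2$ are smooth up to $k=0$, where $kc_2=\sinh1$. Use $|(z\partial_z)^j\sin z|\le C_jz(1+z)^j$.
- **$k\le2$, $d=2$.** Write $Y(z)=J(z)\log z+Y_*(z)$, with $Y_*$ entire and $|(z\partial_z)^jY_*|\le C_j(1+z)^j$ for $z\geq 0$. Then $c_2$ and $c_1+c_2\log k$ are smooth up to $k=0$, and $c_2(0)=\psi_0'(1)>0$. Now (17) follows from
$$\psi_k(r)=(c_1+c_2\log k)J(kr)+c_2\big(J(kr)\log r+Y_*(kr)\big).$$

By (17) and the Leibniz rule,
$$|(k\partial_k)^j(r\partial_r)^ie_k(r)|\le C_j\frac{\ell(r)}{\ell(1/k)}(1+k+kr)^{i+j}.$$
Apply the derivatives in (15) to (16), and decompose the integral smoothly into dyadic pieces $k\sqrt t\asymp q$.

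A piece with $q\le1$ is at most $Cq^d\,t^{-d/2}\omega(x)\omega(y)W^2$.

For $q>1$, integrate by parts seven times with $k\partial_k$, gaining $q^{-14}$. On such a piece,
$$1+k+k|x|+k|y|\le CqW,\qquad\ell(\sqrt t)\le Cq\,\ell(1/k).$$
The piece is therefore at most $Cq^{d+2+9-14}\,t^{-d/2}\omega(x)\omega(y)W^9$. The exponent is $d-3<0$, so both dyadic sums converge. This proves (15).

### Case (D)

Decompose $e^{-itD}$ using $P_\pm$, and write $p=-i\nabla$. Each entry of $\Gamma_RG(t)\Gamma_{R'}^*$ is then a finite sum of operators
$$x^\gamma\rho_R\;b(p)e^{\mp it\langle p\rangle}\;x^{\gamma'}\rho_{R'},\qquad|\gamma|,|\gamma'|\le1 .$$
Here $b$ is a smooth matrix symbol of order zero that vanishes at $p=0$ to order at least $j=|\gamma|+|\gamma'|\le2$.

Cut both weights at $|x|=t/4$. The Fourier multiplier is uniformly bounded. So each term containing an outer part has norm at most $C_M\,t^{1-(\sigma-1)/2}\le C_Mt^{-3/2}$.

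In the remaining term, $z=x-y$ satisfies $|z|\le t/2$. The convolution kernel is
$$(2\pi)^{-3}\int e^{it(p\cdot z/t\mp\langle p\rangle)}\,b(p)\,dp .$$
For $|p|\ge1$ the gradient of the phase is bounded below. Repeated integration by parts shows that this region, smoothly cut off, contributes $O(t^{-\infty})$.

The phase has exactly one critical point $p_0$. It is uniformly nondegenerate, and $|p_0|\le C|z|/t$. Stationary phase bounds the kernel by
$$Ct^{-3/2}\big((|z|/t)^j+t^{-1}\big)\le Ct^{-3/2-j/2}\,W^2 .$$
Since $|x^\gamma y^{\gamma'}|\,t^{-j/2}\le W$, estimate (14) bounds the Hilbert–Schmidt norm of this term by $C_M(RR'/t)^{3/2}$. ∎
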